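\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainteo}{Theorem}
\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\SO{\operatorname{SO}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gs{\mathfrak{s}}

\title[The index of symmetry of naturally reductive spaces]{The index
  of symmetry of naturally reductive spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

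\begin{abstract}
Olmos, Reggiani and Tamaru showed that the distribution of symmetry of
a compact, simply connected, irreducible and non-symmetric naturally
reductive space is given by the vectors fixed by the isotropy of the
transvection group. We give a short proof, based on the Jacobi identity
and the de Rham splitting theorem. It requires no knowledge of the full
isometry group, and it applies to every naturally reductive space
without symmetric factors, whether compact or not.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric spaces can be recognized, among homogeneous Riemannian
manifolds, by their Killing fields: each tangent vector at a point $p$
is the value of a Killing field whose covariant derivative vanishes at
$p$. On a general homogeneous manifold $M$, the vectors with this
property form a subspace
$$\gs_p = \{T_p : T \text{ is a Killing field on $M$ and }
(\nabla T)_p = 0\}$$
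of $T_pM$. These subspaces make up the \emph{distribution of symmetry}
$\gs$, whose rank is the \emph{index of symmetry} of $M$. Both notions
are due to Olmos, Reggiani and Tamaru \cite{ORT}.

Theorems A and B of \cite{ORT} determine $\gs$ for normal homogeneous
and for naturally reductive spaces which are compact, simply connected,
irreducible and not symmetric. Later work deals with spaces of low
coindex \cite{BOR}, flag manifolds \cite{P} and homogeneous fibrations
\cite{COR}. In the non-compact setting, analogous results were found
for naturally reductive nilpotent Lie groups, both Riemannian \cite{R2}
and Lorentzian \cite{LRV}, by computing with their explicit description
in terms of representations.

The purpose of this note is to give an elementary proof of the two
theorems of \cite{ORT}, under weaker hypotheses. Let us say that $M$
\emph{has a symmetric factor} if its universal cover is a Riemannian
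product $M_1 \times M_2$, where $M_2$ is a symmetric space of positive
dimension. Here $M_2$ may be Euclidean and $M_1$ may be a point. In
particular, a simply connected irreducible space which is not symmetric
has no symmetric factor.

\begin{mainteo}\label{main1}
Let $M = G/H$ be a normal homogeneous space with no symmetric factor,
where $G$ is connected, and let $p = eH$. Then $\gs_p$ is the subspace
of $T_pM$ fixed by $H$.
\end{mainteo}

This will be deduced from the corresponding statement for naturally
reductive spaces.

\begin{mainteo}\label{main2}
Let $M = G/H$ be a naturally reductive space with no symmetric factor,
presented by the transvection group $G$ of its canonical connection,
and let $p = eH$. Then $\gs_p$ is the subspace of $T_pM$ fixed by $H$.
\end{mainteo}

Since $\gs$ is $G$-invariant, both theorems determine it at every
point. Neither compactness nor simple connectedness is assumed.

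The proof in \cite{ORT}, which is the only earlier one known to us,
starts from the description of the full isometry group in \cite{R, OR,
OR2}, and so depends on the skew-torsion holonomy theorem. It then
decomposes a leaf of $\gs$ into de Rham factors, shows that an unwanted
factor would be of group type, and excludes it by a computation with an
invariant bilinear form (Kostant's form, for Theorem \ref{main2}). None
of these steps is needed here.

Our argument runs as follows. Given $v \in \gs_p$, there are two natural
Killing fields with value $v$ at $p$: one, $T$, is parallel at $p$, and
the other, $U$, lies in the reductive complement $\gm$. We show that
$Z = 2T - U$ is $G$-invariant, which forces $v$ to be fixed by $H$. By
natural reductivity, the Killing fields $[X, Z]$, $X \in \gm$, vanish at
$p$. By the Jacobi identity, they act trivially on $\gs_p^\perp$. But
the isotropy acts faithfully on $\gs_p^\perp$ (Lemma \ref{faithful}), so
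these fields are zero.

Several ingredients have antecedents. A multiple of the field $Z$
appears in \cite[Section 4]{ORT}, where it is shown to project to zero
on a leaf space; the Jacobi identity replaces that step. The splitting
argument in Lemma \ref{faithful}, which plays the fixed set of a group
of isometries against a distribution spanned by transvections, is close
to one in \cite[Section 3]{BOR}. The fact that $G$-invariant fields are
Killing fields is taken from \cite{R, ORT}, and is reproved below.
Finally, the algebraic trick in Proposition \ref{commute} is the
classical one behind the uniqueness of the Levi-Civita connection.

\section{Preliminaries and basic facts}

Throughout, $M$ is a connected homogeneous Riemannian manifold, with
Levi-Civita connection $\nabla$, curvature tensor $R$ and full isometry
group $I(M)$. We fix $p \in M$ and let $K$ be the isotropy group of
$I(M)$ at $p$, viewed as a group of orthogonal transformations of
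$T_pM$. We only use textbook facts, for which we refer to
\cite[Chapters IV, VI, X and XI]{KN}.

\subsection{Killing fields}\label{killing}

A vector field $X$ is a Killing field if and only if $\nabla X$ is
skew-symmetric. It is then determined by $X_p$ and $(\nabla X)_p$. If a
Killing field $A$ vanishes at $p$, then its flow is the one-parameter
subgroup $e^{t(\nabla A)_p}$ of $K$. Moreover, since $\nabla$ is torsion
free,
\begin{equation}\label{isotropy}
[Y, A]_p = (\nabla A)_p\, Y_p \qquad \text{for every vector field } Y.
\end{equation}

A $K$-invariant subspace of $T_pM$ extends to a smooth
$I(M)$-invariant distribution. Such a distribution is preserved by the
flow of any Killing field $X$, and so $[X, \cdot\,]$ maps its sections
to sections.

A Killing field $T$ with $(\nabla T)_p = 0$ is called a
\emph{transvection} at $p$. The subspace $\gs_p$ of values of these
fields is $K$-invariant, and $\gs$ is its invariant extension. For a
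transvection $T$, the Lie derivative $\mathcal L_T$ agrees with
$\nabla_T$ at $p$. Since $\mathcal L_T R = 0$, and $p$ is arbitrary, we
get
\begin{equation}\label{nablaR}
\nabla_v R = 0 \qquad \text{for all } v \in \gs.
\end{equation}

\subsection{Naturally reductive spaces}

Write $M = G/H$, where $G$ is a connected Lie group acting by isometries
and $H$ is its isotropy at $p$. We denote by $\gg$ the Lie algebra of
Killing fields induced by $G$, with the bracket of vector fields, and by
$\gh$ the subalgebra of those vanishing at $p$. As $G$ is connected, a
vector field is $G$-invariant if and only if it commutes with $\gg$. The
values at $p$ of the $G$-invariant fields are exactly the vectors fixed
by $H$.

The space is \emph{naturally reductive} if $\gg = \gh \oplus \gm$, where
$\gm$ is $\Ad(H)$-invariant and $t \mapsto \Exp(tX) \cdot p$ is a
geodesic for each $X \in \gm$. The transvection group of the canonical
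connection is the connected Lie subgroup with Lie algebra $\gm + [\gm,
\gm]$. So the hypothesis on $G$ in Theorem \ref{main2} reads
\begin{equation}\label{generate}
\gg = \gm + [\gm, \gm].
\end{equation}

Natural reductivity will enter only through the following formula. If
$U \in \gm$ and $Z$ is any vector field with $Z_p = U_p$, then
\begin{equation}\label{bracket}
[X, Z]_p = \big(\nabla_X (Z + U)\big)_p \qquad
\text{for all } X \in \gm.
\end{equation}
Indeed, the geodesic condition gives $(\nabla_X X)_p = 0$ for all $X \in
\gm$. By polarization, $(\nabla_U X)_p = -(\nabla_X U)_p$. Hence, at $p$,
$$[X, Z] = \nabla_X Z - \nabla_U X = \nabla_X Z + \nabla_X U.$$

\section{The isotropy and the distribution of symmetry}

\begin{assumption}
In this section $M = G/H$ is a homogeneous Riemannian manifold with no
symmetric factor. It need not be naturally reductive.
\end{assumption}

\begin{lema}\label{faithful}
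The group $K$ acts faithfully on $\gs_p^\perp$.
\end{lema}

\begin{proof}
Let $N$ be the kernel of this action, and let $F \supset \gs_p^\perp$ be
the subspace of $T_pM$ fixed by $N$. We have to show that $F = T_pM$.
Since $N$ is normal in $K$, the subspace $F$ is $K$-invariant, and so it
extends to an $I(M)$-invariant distribution $\mathcal F$.

We claim that $\mathcal F$ is parallel. If $x \in T_pM$ and $Y$ is a
section of $\mathcal F$, then the $F^\perp$-component of $\nabla_x Y$
depends only on $x$ and $y = Y_p$. This defines a $K$-equivariant
bilinear map
$$\alpha: T_pM \times F \to F^\perp.$$
If $x \in F$, then $\alpha(x, y)$ is fixed by $N$, so it lies in $F \cap
F^\perp = \{0\}$. If $x \in \gs_p$, choose a transvection $T$ at $p$
with $T_p = x$. Then $\nabla_x Y = [T, Y]_p \in F$, and again
$\alpha(x, y) = 0$. As $F + \gs_p = T_pM$, we get $\alpha = 0$, and the
claim follows by homogeneity.

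Thus $\mathcal F^\perp$ is a parallel distribution contained in $\gs$.
By the de Rham theorem, its lift is tangent to a Riemannian factor of
the universal cover of $M$. This factor is complete and simply connected
and, by \eqref{nablaR}, it has parallel curvature tensor. So it is a
symmetric space, and the assumption gives $\mathcal F^\perp = 0$.
\end{proof}

\begin{prop}\label{commute}
Let $\gm$ be a vector space complement of $\gh$ in $\gg$. Let $Z$ be a
Killing field on $M$ such that $Z_p \in \gs_p$ and $[X, Z]_p = 0$ for
all $X \in \gm$. Then $Z$ commutes with $\gm$.
\end{prop}

\begin{proof}
For $x, y \in T_pM$, let $X, Y$ be the elements of $\gm$ with these
values at $p$, and put
$$B_x = (\nabla [X, Z])_p.$$
The Killing field $[X, Z]$ vanishes at $p$. So $B_x \in \Lie(K)$, and it
is enough to prove that $B_x = 0$.

Write $[Y, X] = X' + A$, with $X' \in \gm$ and $A \in \gh$. By
\eqref{isotropy}, the Jacobi identity and the hypothesis $[X', Z]_p = 0$,
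\begin{align*}
B_x y - B_y x & = [Y, [X, Z]]_p - [X, [Y, Z]]_p \\
& = [[Y, X], Z]_p = [A, Z]_p = -(\nabla A)_p\, Z_p.
\end{align*}
The last vector lies in $\gs_p$, because $Z_p \in \gs_p$ and $(\nabla
A)_p \in \Lie(K)$.

Let $P$ be the orthogonal projection onto $\gs_p^\perp$. We have just
seen that $PB_x y = PB_y x$. Also, $P$ commutes with $K$, so $PB_x =
B_xP$ is skew-symmetric. Therefore $c(x, y, z) = \langle PB_x y,
z\rangle$ satisfies
$$c(x, y, z) = c(y, x, z) = -c(y, z, x).$$
Applying this three times gives $c = -c$, so $c = 0$. This means that
$B_x$ vanishes on $\gs_p^\perp$. By Lemma \ref{faithful}, $B_x = 0$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Let $v \in T_pM$, and let $U$ be the element of $\gm$ with $U_p = v$.

Suppose first that $v$ is fixed by $H$, and extend it to a $G$-invariant
field $Z$. Since $Z$ commutes with $\gm$, formula \eqref{bracket} gives
$(\nabla(Z + U))_p = 0$. In particular, $\nabla Z$ is skew-symmetric at
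$p$, and hence everywhere, by invariance. So $Z$ is a Killing field, and
$\frac12(Z + U)$ is a transvection at $p$ with value $v$. Thus $v \in
\gs_p$.

Conversely, suppose that $v = T_p$ for a transvection $T$ at $p$, and
put $Z = 2T - U$. This is a Killing field with $Z_p = v \in \gs_p$, and
\eqref{bracket} gives
$$[X, Z]_p = 2(\nabla_X T)_p = 0 \qquad \text{for all } X \in \gm.$$
By Proposition \ref{commute}, $Z$ commutes with $\gm$, and so, by
\eqref{generate}, with all of $\gg$. Thus $Z$ is $G$-invariant, and $v =
Z_p$ is fixed by $H$. \qed

\medbreak

As in \cite{ORT}, it follows that the leaves of symmetry are of group
type.

\begin{cor}
Under the hypotheses of Theorem \ref{main2}, the distribution $\gs$ is
integrable and each leaf is isometric to a Lie group with a bi-invariant
metric.
\end{cor}

\begin{proof}
By the above proof, the $G$-invariant fields form a Lie algebra of
Killing fields, which spans $\gs$ at each point. So the orbits of the
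corresponding connected group of isometries $C$ are the leaves of $\gs$.
This group commutes with the transitive group $G$, and hence acts
freely. Each leaf therefore induces a left-invariant metric on $C$. It
is bi-invariant, since for $G$-invariant fields $Z, Z', Z''$ the
function $\langle Z', Z''\rangle$ is constant, and so
\[
0 = Z\langle Z', Z''\rangle = \langle [Z, Z'], Z''\rangle +
\langle Z', [Z, Z'']\rangle. \qedhere
\]
\end{proof}

\section{The normal homogeneous case}

Let $M = G/H$ be as in Theorem \ref{main1}. Its metric is induced by an
$\Ad(G)$-invariant inner product $Q$ on $\Lie(G)$, and it is naturally
reductive with respect to $\gm = \Lie(H)^\perp$ (see
\cite[Chapter X]{KN}). It only remains to check \eqref{generate}, which
is well known (cf.\ \cite{R}). We include the argument.

Let $A \in \Lie(G)$ be orthogonal to $\gm + [\gm, \gm]$. Then $A \in
\Lie(H)$, so $[A, \gm] \subset \gm$. Moreover,
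$$Q([A, X], Y) = Q(A, [X, Y]) = 0 \qquad \text{for all } X, Y \in \gm.$$
Hence $[A, \gm] = 0$. By \eqref{isotropy}, the Killing field induced by
$A$ vanishes at $p$ together with its covariant derivative, and so it is
zero. Therefore every Killing field induced by $G$ is already induced by
$\gm + [\gm, \gm]$. This is \eqref{generate}, and Theorem \ref{main1}
follows from Theorem \ref{main2}. \qed

\begin{nota}
The absence of symmetric factors was used only in Lemma \ref{faithful},
and it cannot be omitted from either theorem. For the round sphere
$\SO(n + 1)/\SO(n)$, $n \ge 2$, one has $\gs_p = T_pM$, while the
isotropy fixes no non-zero vector.
\end{nota}

\end{document}
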